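\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem*{conjecture*}{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ER}{\ensuremath{\exists\mathbb{R}}}
\newcommand{\NP}{\ensuremath{\mathrm{NP}}}
\newcommand{\Steiner}{\textsc{Steiner}}
\newcommand{\OT}{\textsc{OrderType}}
\newcommand{\sg}{\operatorname{sg}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Tetrahedralization with Steiner Points is \ER-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that deciding whether a polyhedron can be tetrahedralized with at most $k$ Steiner points is complete for the Existential Theory of the Reals. This holds for polyhedra of genus zero, whether or not Steiner points are allowed on the boundary. The problem has been known to be NP-hard since 1992. Our result determines its exact complexity and shows that it is not in NP unless $\NP=\ER$. We also obtain polyhedra for which the coordinates of an optimal set of Steiner points need exponentially many bits.
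\end{abstract}

\section{Introduction}

Cutting a domain into simplices is one of the oldest tasks in computational geometry and the starting point of mesh generation~\cite{BE}. A polygon can always be cut into triangles along diagonals. In space, the corresponding statement fails: in 1928, Sch\"onhardt~\cite{Schoenhardt} described a twisted triangular prism that contains no tetrahedron spanned by four of its six vertices. A tetrahedralization may therefore need additional vertices, which are called \emph{Steiner points}. Formal definitions follow in Section~\ref{sec:definitions}.

The number of Steiner points needed in the worst case is well understood. Chazelle~\cite{Chazelle} constructed polyhedra with $n$ vertices that need $\Omega(n^2)$ convex pieces. Chazelle and Palios~\cite{CP} showed that $O(n+r^2)$ tetrahedra suffice for genus zero, where $r$ is the number of reflex edges. A particular polyhedron may need far fewer, and it is natural to ask for the smallest number of Steiner points for a given input. Si~\cite{Si} singles this out as a challenge of practical mesh generation, in particular when the boundary has to be preserved. Goerigk and Si~\cite{GS} study it for a family of generalized Sch\"onhardt polyhedra.
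\medskip

We are concerned with the \textbf{algorithmic complexity} of this question. The problem \Steiner{} asks, for a polyhedron $P$ and a number $k$, whether $P$ has a tetrahedralization with at most $k$ Steiner points. Ruppert and Seidel~\cite{RS} proved in 1992 that the case $k=0$ is \NP-complete, and that several versions of the problem with Steiner points are \NP-hard. Using related gadgets, Below, De Loera, and Richter-Gebert~\cite{BDR} proved that it is \NP-hard to minimize the number of tetrahedra for a convex polytope when Steiner points are forbidden.

These reductions encode discrete choices, whereas Steiner points range over a continuum. The obvious certificate for \Steiner{} is a list of coordinates, and it is not clear that this list can be short. To our knowledge, it has remained open whether \Steiner{} lies in \NP, and no lower bound beyond \NP-hardness has been shown.

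Some related \textbf{problems in the plane} are known to be sensitive to real algebra. Covering a polygon with few convex polygons~\cite{Cover} and completing a partial graph drawing inside a polygonal region~\cite{LMM} are complete for the class \ER. Recently, Kleist and Scherzer~\cite{KS} showed that a minimum partition of a simple polygon into triangles may need irrational vertices. \Steiner{} has no such planar counterpart, since polygons need no Steiner points at all.

\paragraph{Our Results.}
We determine the complexity of \Steiner{} under each of the usual conventions for the boundary.

\begin{theorem}\label{thm:main}
The problem \Steiner{} is \ER-complete for polyhedra bounded by a sphere. The same holds if the Steiner points must lie in the interior, and also if, in addition, the given triangulation of the boundary must be preserved.
\end{theorem}

Thus, unless $\NP=\ER$, there are no short certificates of any kind for the existence of a tetrahedralization with few vertices. For the obvious certificate we can say this unconditionally.

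\begin{cor}\label{cor:bits}
There are a constant $\gamma>0$ and polyhedra of arbitrarily large encoding length $N$ with the following property. The minimum number of Steiner points can be attained with rational coordinates, but in every such tetrahedralization some coordinate has at least $2^{N^\gamma}$ bits.
\end{cor}

The difficulty persists when the combinatorics of the mesh is given and only the coordinates are missing. This task is known as \emph{mesh untangling}~\cite{FP}.

\begin{cor}\label{cor:untangle}
Given an abstract triangulation of the $3$-ball and a linear embedding of its boundary in $\R^3$, it is \ER-complete to decide whether the embedding extends to a linear embedding of the whole triangulation.
\end{cor}

\paragraph{Outline and techniques.}
We reduce from the realizability of order types, by way of a problem about frameworks in the plane.

Consider a point close to the middle plane of a horizontal slab. Look at it once from a fixed point on the top of the slab and once from a fixed point on the bottom. Its two apparent displacements are parallel vectors $f$ and $\lambda f$, where $\lambda>0$ depends on its height. Now take two such points and compare their angles around the line through their two upper viewpoints. This comparison is a \emph{linear} inequality in their vectors $f$, of the kind imposed by a strut or a cable in a tensegrity framework~\cite{RW}. The lower viewpoints give inequalities of the same kind in the vectors $\lambda f$.

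We first show that systems of such inequalities encode order types. The upper layer provides arbitrary linear inequalities, by a version of the funicular polygon of graphic statics. A triangle in the lower layer compares two products of three factors. By a classical determinant identity, one such comparison fixes the orientation of three points.

We then turn a framework into a polyhedron by carving small Sch\"onhardt-shaped \emph{niches} into the slab. The use of such niches to dictate the apex of a tetrahedron is due to Ruppert and Seidel~\cite{RS}; see also~\cite{BDR}. Our niches first use up all $k$ Steiner points and confine them to tiny balls. Then one wall of each niche forces a long triangle. For every bar of the framework, two forced simplices pass close to each other, and their disjointness implies the inequality of the bar.

\subsection{Existential Theory of the Reals}\label{sec:ER}

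The class \ER{} consists of the decision problems that reduce in polynomial time to deciding whether a Boolean combination of polynomial equations and inequalities with integer coefficients has a real solution. It contains \NP{} and is contained in PSPACE~\cite{Canny}. The compendium~\cite{Compendium} lists many complete problems. We use three known facts.

First, a problem lies in \ER{} if its yes-instances can be verified in polynomial time on a real RAM, with a witness that may contain real numbers~\cite{EHM}.

Second, consider the problem \OT. An instance consists of a number $n$ and a set of ordered triples of distinct indices from $\{1,\dots,n\}$. It is \emph{realizable} if there are $n$ points in the plane for which every listed triple is oriented counterclockwise. By the work of Mn\"ev~\cite{Mnev} and Shor~\cite{Shor}, deciding realizability is \ER-complete; see~\cite{Matousek} for an exposition.

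Third, there are realizable instances with arbitrarily large $n$ in which every realization by integer points has a coordinate with $2^{\Omega(n)}$ bits. This is due to Goodman, Pollack, and Sturmfels~\cite{GPS}.

\subsection{Definitions}\label{sec:definitions}

\paragraph{Polyhedra.}
A \emph{polyhedron} $P$ is the compact region bounded by a triangulated $2$-sphere that is linearly embedded in $\R^3$. The input is this sphere, with rational coordinates. An edge of the sphere is \emph{folded} if its two triangles are not coplanar. A point of $\partial P$ is a \emph{corner} unless $\partial P$ agrees near that point with a plane or with two half-planes that share their boundary line. In particular, a vertex of the sphere is a corner if it is a strict local extremum of a linear function on $\partial P$, or if it lies on two folded edges that are not collinear. The latter is the case whenever it lies on three folded edges.

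\paragraph{Tetrahedralizations.}
A \emph{tetrahedralization} of $P$ is a finite geometric simplicial complex whose union is $P$. Every corner is one of its vertices. Its other vertices are its \emph{Steiner points}. The number $k$ in \Steiner{} is written in unary. We write $abc$ and $abcd$ for convex hulls of points.

\paragraph{Frameworks.}
A \emph{framework} is a simple graph whose vertices, the \emph{joints}, are distinct rational points in the plane, and whose edges, the \emph{bars}, are segments. Each joint is either \emph{free} or a \emph{pin}. Each bar $e$ is either \emph{upper} or \emph{lower} and has a sign $\sg(e)\in\{+1,-1\}$. The framework is \emph{plane} if its drawing is crossing-free.

A \emph{motion} assigns a vector $f(v)\in\R^2$ and a number $\lambda_v>0$ to every joint $v$, with $f(v)=0$ and $\lambda_v=1$ at the pins, such that
\begin{align}
\sg(uv)\,\ip{u-v}{f(u)-f(v)}&>0 &&\text{for every upper bar } uv,\label{eq:upper}\\
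\sg(uv)\,\ip{u-v}{\lambda_u f(u)-\lambda_v f(v)}&>0 &&\text{for every lower bar } uv.\label{eq:lower}
\end{align}
Multiplying $f$ by a positive number turns a motion into a motion.

\subsection{Pitfalls}\label{sec:pitfalls}

We will build our polyhedron together with an intended tetrahedralization. It is tempting to read the inequalities off the orientations of the intended tetrahedra. However, an arbitrary tetrahedralization need not resemble the intended one, and we never show that two Steiner points are adjacent in it. The argument uses only the few simplices that the niches force.

A second issue is precision. The Steiner points are confined to balls whose radius is fixed by the reduction, while the order type may need far more precision than the reduction can write down. Moreover, two edges of a complex cannot cross, so our gadgets give strict inequalities and no equations. We therefore make sure that a realizable instance has motions that are \emph{arbitrarily} close to $f=0$, $\lambda=1$.

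\section{The Proof}

The proof of Theorem~\ref{thm:main} has three parts.
\begin{enumerate}[a)]
\setlength\itemsep{0pt}
\item \Steiner{} lies in \ER{} (Section~\ref{sec:membership}: Lemma~\ref{lem:membership}).
\item Frameworks encode order types (Section~\ref{sec:frameworks}: Theorem~\ref{thm:framework}).
\item Polyhedra encode frameworks (Section~\ref{sec:polyhedra}: Theorem~\ref{thm:polyhedron}).
\end{enumerate}
Section~\ref{sec:consequences} combines them and derives the corollaries. Table~\ref{tab:glossary} collects the notation.

\subsection{Membership}\label{sec:membership}

\begin{lemma}\label{lem:membership}
All three versions of \Steiner{} lie in \ER.
\end{lemma}

\begin{proof}
The witness consists of at most $k$ points and a list of tetrahedra spanned by these points and the corners of $P$. The list has polynomial length. We check that every tetrahedron is non-degenerate and that any two intersect in the convex hull of their common vertices. We check that each tetrahedron lies in $P$: no boundary triangle meets its interior, and its centroid is inside $P$. Finally, we check that the volumes add up to the volume of $P$. The union is then a closed subset of $P$ of full volume, and so equals $P$. These tests, and the additional conditions on the boundary, take polynomial time on a real RAM.
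\end{proof}

\subsection{From order types to frameworks}\label{sec:frameworks}

\begin{theorem}\label{thm:framework}
Given an instance $I$ of \OT{} on $n$ points, one can compute in polynomial time a plane framework $\Gamma$ with distinguished joints $z_1,\dots,z_n$ and the following properties.
\begin{enumerate}[(i)]
\setlength\itemsep{0pt}
\item Every free joint lies on at least two bars. Every pin lies on exactly one bar, which is upper and whose other end is free.
\item If $(f,\lambda)$ is a motion and $f(z_i)=(X_i,Y_i)$, then the points $(X_i-Y_i,\,X_iY_i)$ realize $I$.
\item If $I$ is realizable, then for every $\varepsilon>0$ there is a motion with $\|f(v)\|<\varepsilon$ and $|\lambda_v-1|<\varepsilon$ for all joints $v$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the identity
\begin{equation}\label{eq:identity}
\prod_{j=1}^{3}(X_{j+1}+Y_j)-\prod_{j=1}^{3}(X_j+Y_{j+1})
=\det\begin{pmatrix}
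1&X_1-Y_1&X_1Y_1\\
1&X_2-Y_2&X_2Y_2\\
1&X_3-Y_3&X_3Y_3
\end{pmatrix},
\end{equation}
where indices are taken modulo $3$. It is a form of the classical condition for three pairs of points to be in involution. To verify it, put $U_j=X_j-Y_j$. Both sides expand to $\sum_j X_jY_j(U_{j+2}-U_{j+1})$.

\paragraph{Construction of the framework.}
There are three steps.
\medskip

\textbf{First}, we create the \emph{sources}, which are free joints at integer points. We take $z_1,\dots,z_n$ and write $f(z_i)=(X_i,Y_i)$. For every triple $(i_1,i_2,i_3)$ of $I$, we take three further sources $t_1,t_2,t_3$ that form a translate of the triangle $(0,0),(1,0),(0,1)$. Its sides become lower bars of sign $+1$. The triangles are placed at distance at least $2$ from each other and from the $z_i$. With $d_j=t_{j+1}-t_j$, we set
\[
\alpha_j=\ip{d_j}{f(t_j)},\qquad \beta_j=\ip{d_j}{f(t_{j+1})},\qquad
A_j=X_{i_j}+Y_{i_{j+1}},\qquad B_j=X_{i_{j+1}}+Y_{i_j}.
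\]
The three lower bars state that
\begin{equation}\label{eq:cycle}
\lambda_{t_j}\alpha_j<\lambda_{t_{j+1}}\beta_j\qquad(j=1,2,3).
\end{equation}
In addition, we want to impose, for all $i$ and for all triples and all $j$, the linear inequalities
\begin{equation}\label{eq:linear}
X_i>0,\qquad Y_i>0,\qquad \alpha_j-A_j>0,\qquad B_j-\beta_j>0.
\end{equation}

\textbf{Second}, we implement each inequality of~\eqref{eq:linear} by upper bars. Write it as
\[
L(f)=\sum_{i=1}^m\ip{\omega_i}{f(s_i)}>0,
\]
where the $s_i$ are sources, possibly repeated, and $\omega_i\neq0$. By splitting every vector into two summands with fresh directions, we may assume that all vectors used at one source, over all inequalities, are pairwise non-parallel and not parallel to a lower bar.

For each term we add a free joint $w_i=s_i+\theta_i\omega_i$, where $\theta_i=1/(4\|\omega_i\|_1)$, and the bar $s_iw_i$. We call these bars \emph{stubs}. Stubs and lower bars meet only in common ends. Once all stubs of all inequalities are in place, we add for each inequality a path
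\[
y_0,\,w_1,\,y_1,\,w_2,\,\dots,\,y_{m-1},\,w_m,\,y_m ,
\]
in which $y_0$ and $y_m$ are pins and the other $y_i$ are free. We place the $y_i$ one at a time. Each avoids all lines through two points that are joints or crossings at that time, so it can be taken from an integer grid of polynomial size. Then no bar passes through a joint, no three bars cross in one point, and the bars at any $w_i$ or $y_i$ are pairwise non-parallel.

Next we assign a coefficient $\mu_e\ne0$ to each of these bars. The stub $s_iw_i$ gets $-1/\theta_i$. The two path bars at $w_i$ get the unique coefficients with
\[
\mu_{w_iy_{i-1}}(w_i-y_{i-1})+\mu_{w_iy_i}(w_i-y_i)=\omega_i .
\]
For $0<i<m$, the vector $r_i=\mu_{w_iy_i}(y_i-w_i)+\mu_{w_{i+1}y_i}(y_i-w_{i+1})$ is non-zero and parallel to neither bar at $y_i$. We add a pin at $y_i+\theta r_i$ and join it to $y_i$ by a bar with coefficient $1/\theta$. Here $\theta>0$ is so small that the new bar meets the rest of the framework only in $y_i$. Every bar $e$ of this step is upper, and its sign is the sign of $\mu_e$.

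\begin{claim}\label{clm:linear}
Given values of $f$ at the sources extend to the joints $w_i,y_i$ of the gadget of $L$, so that~\eqref{eq:upper} holds for all of its bars, if and only if $L(f)>0$.
\end{claim}

\begin{proof}
Let $E$ be the set of bars of the gadget, and put $b_e(f)=\ip{u-v}{f(u)-f(v)}$ for $e=uv$. In the sum $\sum_{e\in E}\mu_eb_e(f)$, the vector $f(u)$ has the coefficient $\sum_{uv\in E}\mu_{uv}(u-v)$. By construction, this coefficient vanishes at all free joints $w_i,y_i$, and the stub $s_iw_i$ contributes $\omega_i$ at $s_i$. Since $f$ vanishes at the pins, we obtain
\[
\sum_{e\in E}\mu_eb_e(f)=L(f).
\]
Hence~\eqref{eq:upper} implies $L(f)>0$.

For the converse, consider the linear map that sends the values at the free joints $w_i,y_i$ to $(b_e)_{e\in E}$, with $f=0$ at the sources. A vector $\mu'\in\R^E$ is orthogonal to its image exactly if $\sum_{uv\in E}\mu'_{uv}(u-v)=0$ at each of these joints $u$. Each of them lies on three pairwise non-parallel bars, so one coefficient at $u$ determines the other two. The joints are connected along the path, so $\mu'$ is a multiple of $\mu$. The image is therefore the hyperplane $\mu^\perp$. For the given values at the sources, we can thus attain every vector $(b_e)$ with $\sum\mu_eb_e=L(f)$. We choose $b_e=L(f)/(|E|\mu_e)$.
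\end{proof}

\textbf{Third}, we make the framework plane. We put a free joint on every crossing and subdivide the two bars. The pieces inherit the layer and the sign of their bar. The inequality of a bar says that the component of $f$, or of $\lambda f$, in the direction of the bar is strictly monotone along it. So the inequalities of the pieces imply that of the whole bar. Conversely, a motion extends to the crossings: we interpolate these components linearly along each bar and set $\lambda=1$ at the crossings. The two bars at a crossing are not parallel, so the two prescribed components define a vector $f$ there.

This completes the construction of $\Gamma$. It takes polynomial time, and (i) holds by inspection.

\paragraph{Correctness I: A motion gives a realization.}
By Claim~\ref{clm:linear}, a motion satisfies~\eqref{eq:linear}. For every triple, \eqref{eq:cycle} then gives
\[
0<\lambda_{t_j}A_j<\lambda_{t_j}\alpha_j<\lambda_{t_{j+1}}\beta_j<\lambda_{t_{j+1}}B_j .
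\]
Multiplying over $j$ yields $A_1A_2A_3<B_1B_2B_3$. By~\eqref{eq:identity}, the triple is counterclockwise. This proves~(ii).

\paragraph{Correctness II: A realization gives small motions.}
The map $(X,Y)\mapsto(X-Y,XY)$ is a homeomorphism from the open positive quadrant to the open upper half-plane. We shrink and translate a realization into a small neighborhood of $(0,1)$. Its preimage consists of points $(X_i,Y_i)$ as close to $(1,1)$ as we like.

Consider a triple. All $A_j,B_j$ are close to $2$. By~\eqref{eq:identity}, the number $\kappa=\bigl(B_1B_2B_3/(A_1A_2A_3)\bigr)^{1/3}$ exceeds $1$. Put $\lambda_{t_1}=1$ and $\lambda_{t_{j+1}}=\kappa\lambda_{t_j}A_j/B_j$. This is consistent around the triangle, all three values are close to $1$, and $\lambda_{t_j}A_j<\lambda_{t_{j+1}}B_j$. Choose $\alpha_j$ slightly above $A_j$ and $\beta_j$ slightly below $B_j$, so that~\eqref{eq:cycle} holds. As $d_j$ and $d_{j-1}$ are independent, $\alpha_j$ and $\beta_{j-1}$ define $f(t_j)$.

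Now~\eqref{eq:cycle} and~\eqref{eq:linear} hold. We extend $f$ by Claim~\ref{clm:linear} and to the crossings, and set $\lambda=1$ at all remaining joints. Scaling $f$ down proves~(iii).
\end{proof}

\subsection{From frameworks to polyhedra}\label{sec:polyhedra}

We need a standard criterion for a piecewise linear map to be an embedding; compare~\cite{Lipman}.

\begin{lemma}\label{lem:degree}
Let $T$ be an oriented triangulated $d$-ball, $d\in\{2,3\}$, and let $\varphi\colon T\to\R^d$ be affine on each simplex and injective on $\partial T$. If every $d$-simplex is mapped to a non-degenerate, positively oriented simplex, then $\varphi$ is a homeomorphism onto the closed region bounded by $\varphi(\partial T)$.
\end{lemma}

\begin{proof}
All preimages of a generic point count positively towards the degree. So a generic point has one preimage if it is inside $\varphi(\partial T)$ and none otherwise. This determines the image.

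An interior point $x$ is isolated in its fiber. On a small ball around $x$, the map has a positive degree at $\varphi(x)$, as we see by counting preimages of a nearby generic point of the image. Hence $\varphi$ maps neighborhoods of $x$ onto neighborhoods of $\varphi(x)$. If $\varphi(x')=\varphi(x)$ for some $x'\ne x$, then some generic point has one preimage near $x$ and another near $x'$, which is impossible. Two boundary points have different images by assumption.
\end{proof}

\begin{theorem}\label{thm:polyhedron}
Let $\Gamma$ be a plane framework with $k\geq1$ free joints that satisfies Theorem~\ref{thm:framework}(i). In polynomial time one can compute a polyhedron $P$ and a triangulated $3$-ball $T$, with boundary $\partial P$ and $k$ interior vertices, such that the following hold.
\begin{enumerate}[(i)]
\setlength\itemsep{0pt}
\item Every vertex of $\partial P$ is a corner.
\item Every motion that is sufficiently close to $f=0$, $\lambda=1$ yields a placement of the interior vertices that makes $T$ a tetrahedralization of $P$.
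\item Every tetrahedralization of $P$ has at least $k$ Steiner points. If it has exactly $k$, then its Steiner points determine a motion of $\Gamma$ by formula~\eqref{eq:position} below.
\end{enumerate}
\end{theorem}

The rest of this subsection proves Theorem~\ref{thm:polyhedron}.

\paragraph{Construction of the polyhedron.}
There are five steps. We write points of $\R^3$ as $(y,z)$, with $y\in\R^2$ and height $z$.
\medskip

\textbf{First}, we build a slab. Enclose $\Gamma$ in the interior of a large triangle, whose vertices we call \emph{outer}. Extend the bars to a triangulation $\tau$ of this triangle, using only the joints and the outer vertices. For a joint $v$, put
\[
v^+=(v,1),\qquad v^0=(v,0),\qquad v^-=(v,-\eta),
\]
where the integer $\eta\ge1$ will be chosen shortly. For an outer vertex $v$, put $v^+=v^0=v^-=(v,0)$. For every triangle $t=uvw$ of $\tau$, choose two \emph{peaks} $m_t^+$ and $m_t^-$, at heights $2$ and $-2\eta$, that project to interior points of $t$.

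The convex hull of $u^0,v^0,w^0,u^\pm,v^\pm,w^\pm,m_t^\pm$ is a \emph{cell}. Its facets are the base $u^0v^0w^0$, three \emph{roof triangles} at the peak, and one vertical facet for every inner edge of $\tau$ in $t$. A vertical facet is a rectangle if both ends of the edge are joints, and a triangle otherwise. The union of all cells is a ball, the \emph{slab}, and its boundary consists of the roof triangles.

For a bar $uv$, the symbol $\pm$ means $+$ if the bar is upper and $-$ if it is lower. The \emph{rectangle of the bar} is $u^0v^0v^\pm u^\pm$. We call the lines spanned by its two diagonals \emph{sight lines}. We choose $\eta$ so that each sight line contains only two of the points $w^+,w^0,w^-$. A sight line of an upper bar meets the height $-\eta$ over a point $u+\eta(u-v)$, and one of a lower bar meets the height $1$ over a point $u+(u-v)/\eta$. So only polynomially many values of $\eta$ are excluded. We then choose the peaks off all sight lines.

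Let $J$ be the rotation of the plane by a right angle. The formula
\begin{equation}\label{eq:position}
x_v=\bigl(v+(1-\zeta_v)Jf(v),\ \zeta_v\bigr),\qquad \lambda_v=\frac{1-\zeta_v}{1+\zeta_v/\eta}
\end{equation}
defines a homeomorphism between the pairs $(f(v),\lambda_v)$ with $\lambda_v>0$ and the points $x_v$ of height $\zeta_v\in(-\eta,1)$. The pair $(0,1)$ corresponds to $v^0$.

Fix an order $u,v$ of the ends of each bar, and let $\nu=\sg(uv)J(u-v)$. This vector is normal to the rectangle of the bar, and it points to what we call the \emph{positive side}. For $-\eta<z<1$, define
\[
\sigma(y,z)=\frac{\ip{\nu}{y-u}}{1-z}\quad\text{for an upper bar},\qquad
\sigma(y,z)=\frac{\ip{\nu}{y-u}}{1+z/\eta}\quad\text{for a lower bar}.
\]
Each level set of $\sigma$ lies in a plane through the line $u^\pm v^\pm$, and $\sigma$ increases towards the positive side. For $w\in\{u,v\}$, the value $\sigma(x_w)$ is $\sg(uv)\ip{u-v}{f(w)}$ for an upper bar, and $\lambda_w$ times this number for a lower bar. Therefore
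\begin{equation}\label{eq:bar}
\text{the inequality of the bar $uv$ holds}\iff\sigma(x_u)>\sigma(x_v).
\end{equation}

\textbf{Second}, we triangulate the slab. In each cell we split the rectangles by diagonals. We then cone from the peak over the base and over the vertical triangles. The diagonals are chosen as follows.
\begin{itemize}
\setlength\itemsep{0pt}
\item In the rectangle of a bar $uv$, the cell on the positive side uses $u^0v^\pm$, and the other cell uses $v^0u^\pm$.
\item If $v$ is a pin and $uv$ is its bar, which is upper, then both cells at the rectangle $u^0v^0v^-u^-$ use $v^0u^-$.
\item In every other rectangle, both cells use the same arbitrary diagonal.
\end{itemize}
Between the two triangulations of the rectangle of a bar, we insert the abstract tetrahedron $\{u^0,v^0,u^\pm,v^\pm\}$, which we call \emph{flat}. This does not change the homeomorphism type, so we obtain an abstract triangulated ball. Its interior vertices are the points $v^0$ for the joints $v$. We orient it so that all tetrahedra inside the cells are positive.
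\medskip

\textbf{Third}, we fix the pins. For a pin $v$ with bar $uv$, take a triangle $t$ of $\tau$ at $uv$. We remove the tetrahedron $m_t^-u^-v^-v^0$, both from the slab and from the triangulation. This replaces one roof triangle by three triangles at $v^0$. Two such tetrahedra meet only within their roof triangles, so the boundary remains an embedded sphere. Now $v^0$ is an interior vertex exactly if $v$ is free.
\medskip

\textbf{Fourth}, we carve two niches for every bar $uv$. Their \emph{hosts} are the two tetrahedra that contain the roof triangles at the edge $u^\pm v^\pm$. We name the vertices of a host $o,p,q,r$, where $r$ is the peak and
\[
(o,p,q)=(u^0,v^\pm,u^\pm)\ \text{ on the positive side},\qquad
(o,p,q)=(v^0,u^\pm,v^\pm)\ \text{ on the other side}.
\]
We call $o$ the \emph{focus} of the niche. The line $op$ is a sight line. A joint is the focus of one niche for each of its bars, and different hosts have disjoint interiors.

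To describe a niche, we take $o$ as the origin and $p,q,r$ as a positive basis. Choose points $g$ and $h$ whose coordinates differ by at most $1/1000$ from those of $(1,2,1)/50$ and $(1,1,2)/50$, respectively. For a parameter $\delta\in[0,1/2)$, define $a,b,c$ by
\begin{equation}\label{eq:niche}
2p=5b-4a-\delta c,\qquad 2g=5c-4b-\delta a,\qquad 2h=5a-4c-\delta b.
\end{equation}
The determinant of this system is $61-60\delta-\delta^3>0$. For $\delta=0$, the solution is
\[
61a=32p+40g+50h,\qquad 61b=50p+32g+40h,\qquad 61c=40p+50g+32h .
\]
The coordinate sums of $g$ and $h$ are less than $1/8$. Hence $a,b,c,g,h$ lie in the interior of the host for $\delta=0$, and so for all small $\delta$.

We replace the roof triangle $pqr$ by the disk that consists of the eleven oriented triangles
\[
pqg,\ qrg,\ grh,\ hrp,\qquad pgb,\ ghc,\ hpa,\qquad bap,\ cbg,\ ach,\qquad abc .
\]
We call $abc$ the \emph{bottom} and $bap$, $cbg$, $ach$ the \emph{walls}. From the slab we remove the part of the host that this disk hides from $o$. In the triangulation we replace the host by the cone from $o$ over the disk. Doing this for all niches gives $P$ and $T$.

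Let $\Delta$ be the tetrahedron with vertices $a$, $b$, $c$, and $-\frac{\delta}{1-2\delta}(a+b+c)$.

\begin{claim}\label{clm:niche}
Suppose that $0<\delta<1/2$ and that $a,b,c$ lie in the interior of the host.
\begin{enumerate}[(i)]
\setlength\itemsep{0pt}
\item The eleven cones from $o$ are non-degenerate and oriented like the host. The disk projects from $o$ homeomorphically onto $pqr$.
\item A tetrahedron in $P$ with face $abc$ has its fourth vertex in $\Delta$. A tetrahedron in $P$ with face $abp$ has its fourth vertex on the same side of this face as $c$.
\end{enumerate}
\end{claim}

\begin{proof}
In the basis $p,q,r$, the first four triangles have the determinants $g_3$, $g_1$, $g_2h_1-g_1h_2$, and $h_2$, which are all positive. Also $\det(p,g,h)=g_2h_3-g_3h_2>0$, so $a,b,c$ is a positive basis. In this basis, the triangles $pgb$, $bap$, and $abc$ have the determinants $(20+\delta^2)/4$, $\delta/2$, and $1$. The remaining triangles follow from the cyclic symmetry of~\eqref{eq:niche}. Lemma~\ref{lem:degree} with $d=2$ shows that the projected triangles form a triangulation of $pqr$. This proves~(i).

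Let $(\xi_1,\xi_2,\xi_3)$ be coordinates in the basis $a,b,c$. The wall $abp$ lies in the plane $\xi_3=\delta(\xi_1+\xi_2-1)$. The bottom and this wall are the two faces at $ab$ of the convex wedge
\[
\xi_1+\xi_2+\xi_3\le1,\qquad \xi_3\ge\delta(\xi_1+\xi_2-1),
\]
which contains $o$ in its interior. Since $P$ lies on the side of the disk that faces $o$, it agrees with this wedge near the midpoint of $ab$. So every tetrahedron in $P$ with edge $ab$ lies in the wedge. The same holds at $bc$ and $ca$, and the three wedges intersect in $\Delta$. This proves~(ii).
\end{proof}

Each disk lies in the interior of its host, apart from its boundary. So $\partial P$ is an embedded sphere, and $T$ is a ball with boundary $\partial P$.
\medskip

\textbf{Fifth}, we fix the points $g,h$ and the number $\delta$. The \emph{reference position} of a vertex of $T$ is its position for $\delta=0$; for an interior vertex, this is $v^0$. In the reference position, the points $o,p,a,b$ of a niche lie in the plane
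\[
\Pi=\operatorname{span}(p,\,4g+5h),
\]
and $o$ and $p$ lie on the same side of the line $ab$. We require:
\begin{enumerate}
\item[(G)] For every niche, $o,p,a,b$ are the only vertices whose reference positions lie in $\Pi$.
\end{enumerate}
To achieve this, we treat the niches one at a time. We choose $(g,h)\in\R^6$ so that the five new vertices avoid all sight lines and the planes of all earlier niches. We also choose it so that $\Pi$ avoids all earlier vertices except $o$ and $p$; none of these lies on the sight line $op$. Each of these requirements is met outside one hyperplane of $\R^6$. So a grid of polynomial size in the permitted box contains a valid choice. The vertices $c,g,h$ avoid their own plane $\Pi$ because $p,g,h$ are independent.

Next we choose a radius $\rho$. In the following claim, all unprimed vertices are in reference position.

\begin{claim}\label{clm:rho}
For all sufficiently small $\rho\in(0,1/2)$, the following hold.
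\begin{enumerate}
\setlength\itemsep{0pt}
\item[(R1)] All bottoms and walls have distance more than $2\rho$ from the plane $z=0$.
\item[(R2)] Consider a niche and a vertex $w\notin\Pi$. Let $a',b',c',o',w'$ be within distance $\rho$ of $a,b,c,o,w$. Then the tetrahedra $a'b'c'o'$ and $a'b'pw'$ have a common interior point, or the plane $a'b'p$ strictly separates $w'$ from $c'$.
\item[(R3)] Consider a bar $uv$ and the vertex $a$ of its niche on the positive side. Let $x,y,a'$ be within distance $\rho$ of $u^0,v^0,a$. If $\sigma(x)\le\sigma(y)$, then the triangle $a'v^\pm x$ meets the segment $u^\pm y$.
\end{enumerate}
\end{claim}

\begin{proof}
The vertices of a bottom or a wall have non-zero heights of the same sign, which gives (R1).

Both alternatives in (R2) are open conditions, so it suffices to consider $\rho=0$. Suppose that $w$ and $c$ lie on the same side of $\Pi$. Then $abco$ and $abpw$ lie on the same side of $\Pi$, and their faces in $\Pi$ lie on the same side of the common edge $ab$. So they overlap near the midpoint of $ab$.

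For (R3), let $H$ be the plane through $u^\pm$, $v^\pm$, and $y$. As $\rho\to0$, it tends to the plane of the rectangle of the bar. The point $a'$ stays on the positive side of $H$, at a distance bounded away from zero. Since $\sigma(x)\le\sigma(y)$, the point $x$ lies on $H$ or on its other side. So the segment $a'x$ meets $H$ in a point $x'$, and $x'\to u^0$. The coplanar points $x',y,v^\pm,u^\pm$ tend to the vertices of the rectangle. Hence the segments $x'v^\pm$ and $u^\pm y$ cross for small $\rho$. The first of them lies in the triangle $a'v^\pm x$.
\end{proof}

We fix such a $\rho$, and then a value of $\delta$ as in the next claim.

\begin{claim}\label{clm:delta}
For all sufficiently small $\delta\in(0,1/2)$, the following hold for all niches.
\begin{enumerate}
\setlength\itemsep{0pt}
\item[(D1)] The vertices $a,b,c$ lie in the interior of the host and within distance $\rho$ of their reference positions. All edges of the bottom and of the walls are folded.
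\item[(D2)] The tetrahedron $\Delta$ contains no vertex of $\partial P$ other than $a,b,c$ and possibly the focus.
\item[(D3)] The tetrahedra $\Delta,\Delta'$ of two different niches are disjoint if their foci differ. Otherwise, $\Delta\cap\Delta'$ lies within distance $\rho$ of the common focus.
\end{enumerate}
\end{claim}

\begin{proof}
Everything depends continuously on $\delta$, so we examine $\delta=0$. There the planes of the walls contain $o$, whereas the planes of $abc$, $pgb$, $ghc$, and $hpa$ do not. This gives (D1). Moreover, $\Delta=oabc$, and $\Delta\setminus\{o\}$ lies in the interior of the host. The only other vertices in that interior are $g$ and $h$, and by~\eqref{eq:niche} each of them has a negative coordinate in the basis $a,b,c$. Finally, $\Delta$ and $\Delta'$ share at most a common focus. Now (D2) and (D3) follow by compactness.
\end{proof}

This completes the construction. We now verify part (i) of Theorem~\ref{thm:polyhedron}.

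\begin{claim}\label{clm:corners}
Every vertex of $\partial P$ is a corner.
\end{claim}

\begin{proof}
The outer vertices are extreme points of the convex hull of $P$. The peaks and the pins are strict local extrema of the height on $\partial P$. Each of the vertices $a,b,c,g,h$ of a niche is a vertex of a wall, and so lies on two non-collinear folded edges.

It remains to consider $v^+$ and $v^-$ for a joint $v$. Such a vertex lies in at least three cells, and we find a different folded edge for each of them. If both roof triangles of the cell at this vertex are still present, their common edge is folded. Otherwise, one of them was replaced by a disk. The fan of this disk at our vertex contains two sides of the old triangle and a point outside its plane. So one of the inner edges of the fan is folded.
\end{proof}

\paragraph{Time Complexity.}
There are polynomially many vertices. Apart from $\rho$ and $\delta$, all choices are made on grids of polynomial size, in coordinates given by the earlier steps. So all reference positions have at most $\ell$ bits, for some polynomially bounded $\ell$.

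Each requirement in Claim~\ref{clm:rho} involves a bounded number of points. It is expressed by one of finitely many first-order formulas over the reals, whose free variables are $\rho$ and the coordinates of these points. Eliminate the quantifiers from these formulas once and for all~\cite{BPR}, and substitute the coordinates. The truth of the requirement then depends on the signs of polynomials in $\rho$ of bounded degree whose coefficients have $O(\ell)$ bits. By Cauchy's bound, their non-zero roots have absolute value at least $2^{-O(\ell)}$. Hence $\rho=2^{-C\ell}$ is sufficiently small, for an absolute constant $C$. The same argument, with $\rho$ as a further parameter, applies to $\delta$ in Claim~\ref{clm:delta}. So the construction takes polynomial time.

\paragraph{Correctness I: Small motions give tetrahedralizations.}

\begin{claim}\label{clm:complete}
Let $(f,\lambda)$ be a motion sufficiently close to $f=0$, $\lambda=1$. Place the interior vertex $v^0$ of $T$ at the point $x_v$ given by~\eqref{eq:position}, for every free joint $v$. Then $T$ is a tetrahedralization of $P$.
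\end{claim}

\begin{proof}
For $x_v=v^0$, all tetrahedra other than the flat ones are positively oriented, by the second step and Claim~\ref{clm:niche}(i). They remain so if the points $x_v$ move only slightly.

Consider the flat tetrahedron of a bar $uv$. It shares the face $u^\pm v^\pm x_u$ with a tetrahedron of the niche on the positive side. The fourth vertex of that tetrahedron is $g$ or $h$, and it lies on the positive side of the face. By~\eqref{eq:bar}, we have $\sigma(x_v)<\sigma(x_u)$, so $x_v$ lies strictly on the other side. Thus the flat tetrahedron becomes non-degenerate and positively oriented as well. Lemma~\ref{lem:degree} finishes the proof.
\end{proof}

This proves part (ii).

\paragraph{Correctness II: Tetrahedralizations give motions.}
Let $S$ be any tetrahedralization of $P$. Its Steiner points may lie on the boundary. We use the following observation twice. If all three edges of a triangle of $\partial P$ are folded, then this triangle is a union of triangles of $S$. If, moreover, it contains no Steiner point, then it is itself a triangle of $S$. By (D1), this applies to all bottoms and walls.

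\begin{claim}\label{clm:confine}
The complex $S$ has at least $k$ Steiner points. If it has exactly $k$, they can be labeled $x_v$, for the free joints $v$, so that $x_v$ is within distance $\rho$ of $v^0$ and lies in the tetrahedron $\Delta$ of every niche with focus $v^0$.
\end{claim}

\begin{proof}
Consider a niche whose focus belongs to a free joint. We show that $\Delta$ contains a Steiner point. This is clear if the bottom contains one. Otherwise, the bottom is a face of a tetrahedron of $S$. By Claim~\ref{clm:niche}(ii), its fourth vertex lies in $\Delta$. By (D2), this vertex is not a corner, since the focus is interior to $P$.

For a free joint $v$, let $Z_v$ be the union of the tetrahedra $\Delta$ with focus $v^0$. By (D3), the $k$ sets $Z_v$ are pairwise disjoint. So there are at least $k$ Steiner points. If there are exactly $k$, then $Z_v$ contains a single one, $x_v$, and this point lies in every $\Delta$ with focus $v^0$. There are at least two of these, because $v$ lies on at least two bars. By (D3), $x_v$ is within distance $\rho$ of $v^0$.
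\end{proof}

From now on, suppose that $S$ has exactly $k$ Steiner points. For a pin $v$, put $x_v=v^0$. The vertices of $S$ now correspond to the vertices of $T$, and each is within distance $\rho$ of its reference position. By (R1), no Steiner point lies on a bottom or a wall. So all bottoms and walls are triangles of $S$.

\begin{claim}\label{clm:forced}
For every niche with focus $v^0$, the tetrahedron $abpx_v$ belongs to $S$.
\end{claim}

\begin{proof}
By (D2), (D3), and Claim~\ref{clm:confine}, the only vertex of $S$ in $\Delta$ besides $a,b,c$ is $x_v$. This holds for free joints and for pins alike. By Claim~\ref{clm:niche}(ii), the tetrahedron of $S$ on the bottom is $abcx_v$.

Let $abpw$ be the tetrahedron of $S$ on the wall $abp$. It differs from $abcx_v$, so their interiors are disjoint. By Claim~\ref{clm:niche}(ii), the points $w$ and $c$ lie on the same side of the wall. Thus both alternatives of (R2) fail, and the reference position of $w$ lies in $\Pi$. By (G), we have $w=x_v$.
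\end{proof}

\begin{claim}\label{clm:bars}
Every bar $uv$ satisfies $\sigma(x_u)>\sigma(x_v)$.
\end{claim}

\begin{proof}
Apply Claim~\ref{clm:forced} to the two niches of the bar. The niche on the positive side shows that $S$ contains the triangle $av^\pm x_u$. The other niche shows that $S$ contains the edge $u^\pm x_v$. These two simplices have no common vertex, so they are disjoint. By (R3), this excludes $\sigma(x_u)\le\sigma(x_v)$.
\end{proof}

All points $x_v$ have heights in $(-\eta,1)$, so~\eqref{eq:position} defines $f$ and $\lambda$, with $f=0$ and $\lambda=1$ at the pins. By Claim~\ref{clm:bars} and~\eqref{eq:bar}, this is a motion. This proves part (iii) and completes the proof of Theorem~\ref{thm:polyhedron}.\qed

\subsection{Putting the parts together}\label{sec:consequences}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Membership is Lemma~\ref{lem:membership}. Given an instance $I$ of \OT, compute $\Gamma$ by Theorem~\ref{thm:framework}, and then $P$, $T$, and $k$ by Theorem~\ref{thm:polyhedron}.

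If $I$ is realizable, then $\Gamma$ has motions arbitrarily close to $f=0$, $\lambda=1$. So $T$ can be realized as a tetrahedralization of $P$. It preserves the boundary triangulation, and its only Steiner points are its $k$ interior vertices.

Conversely, any tetrahedralization of $P$ with at most $k$ Steiner points gives a motion of $\Gamma$, and hence a realization of $I$. The first direction meets the strictest boundary convention and the second assumes none. So the reduction proves hardness for all three versions.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bits}]
Apply the reduction to the instances of Goodman, Pollack, and Sturmfels from Section~\ref{sec:ER}. The encoding length $N$ of $P$ is polynomial in $n$, and the minimum number of Steiner points is exactly $k$. The conditions of Lemma~\ref{lem:degree} are open, so the minimum can be attained with rational coordinates.

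Suppose that an optimal tetrahedralization has rational coordinates with at most $M$ bits. By~\eqref{eq:position} and Theorem~\ref{thm:framework}(ii), we obtain a rational realization of $I$ whose coordinates have $O(M)+n^{O(1)}$ bits. Clearing denominators multiplies this bound by $O(n)$. Hence $M=2^{\Omega(n)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:untangle}]
The coordinates of the interior vertices are a witness that can be checked as in Lemma~\ref{lem:membership}. For hardness, take $T$ with the boundary $\partial P$. If $I$ is realizable, the embedding extends. Conversely, an extension is a tetrahedralization of $P$ with $k$ Steiner points, so $I$ is realizable.
\end{proof}

\section{Conclusion}

We have shown that minimizing the number of Steiner points in a tetrahedralization is \ER-complete, already for polyhedra of genus zero. Equivalently, it is \ER-complete to minimize the number of vertices of a tetrahedral mesh.

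The number of tetrahedra is another natural measure of the size of a mesh. Our proof does not apply to it, because an additional Steiner point may save tetrahedra, and then the niches no longer confine anything. We expect the complexity to be the same.

\begin{conjecture*}
Deciding whether a polyhedron has a tetrahedralization with at most $t$ tetrahedra, with any number of Steiner points, is \ER-complete.
\end{conjecture*}

\begin{table}[ht]
\centering
\caption{Notation used in Section~\ref{sec:polyhedra}.}
\label{tab:glossary}
\begin{tabular}{c|l}
symbol & meaning\\
\hline
$\Gamma$, $k$ & the plane framework and its number of free joints\\
$(f,\lambda)$ & a motion of $\Gamma$\\
$v^+,v^0,v^-$ & copies of the joint $v$ at heights $1$, $0$, $-\eta$\\
$m_t^\pm$ & peaks above and below the triangle $t$ of $\tau$\\
$x_v$ & the point near $v^0$ that encodes $f(v)$ and $\lambda_v$\\
$\sigma$ & measures the angle around the line $u^\pm v^\pm$ of a bar\\
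$opqr$, $o$ & host and focus of a niche\\
$abc$; $bap$, $cbg$, $ach$ & bottom and walls of a niche\\
$\Delta$ & contains the apex of every tetrahedron on the bottom\\
$\Pi$ & plane of the wall $bap$ in reference position\\
$\rho$, $\delta$ & radius of confinement and tilt of the walls\\
$T$, $S$ & the intended and an arbitrary tetrahedralization of $P$
\end{tabular}
\end{table}

\end{document}
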